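\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\KLS}{\mathcal{KLS}}
\newcommand{\one}{\mathbf{1}}

\title{Kolmogorov--Loveland Randomness and Change of Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normality in base $b$ implies normality in base $c$ exactly when $b$ and $c$ are multiplicatively dependent, while Martin-L\"of randomness does not depend on the base at all. Kjos-Hanssen recently found a number that is Kolmogorov--Loveland random in base $4$ but not in base $2$. He conjectured that multiplicatively independent bases give incomparable notions, and asked whether Kolmogorov--Loveland randomness in base $b$ implies the same property in base $c$ if and only if $c$ is a power of $b$.

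We prove the conjecture and answer the question affirmatively. If $c$ is not a power of $b$, then the numbers that are Kolmogorov--Loveland random in base $b$ and not even Kolmogorov--Loveland stochastic in base $c$ form a set of Hausdorff dimension $1$. We also show that multiplication by an integer can destroy Kolmogorov--Loveland randomness.
\end{abstract}

\section{Introduction}
\subsection{Randomness in different bases}

Any notion of randomness for sequences of digits gives one notion of randomness for real numbers in each base $b\ge2$, and it is a basic problem to compare them. For the set $\mathcal N_b$ of numbers that are normal in base $b$, the solution is classical.

\begin{theorem}[Maxfield \cite{Maxfield}, Cassels \cite{Cassels}, Schmidt \cite{Schmidt}]
We have $\mathcal N_b\subseteq\mathcal N_c$ if and only if $\log b/\log c$ is rational.
\end{theorem}

For several stronger notions the base is irrelevant. This was shown for Martin-L\"of randomness by Calude and J\"urgensen \cite{CJ}, and for computable randomness by Brattka, Miller, and Nies \cite{BMN}.

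Between these two lies Kolmogorov--Loveland randomness, introduced by Muchnik, Semenov, and Uspensky \cite{MSU} and studied further in \cite{MMNRS}. Here a gambler may bet on the digits in an order of his own choosing. For many years it was unknown whether this notion differs from Martin-L\"of randomness. It is now known to differ, and Kjos-Hanssen \cite{KH} has shown that it depends on the base: some number is Kolmogorov--Loveland random in base $4$ and not in base $2$. He notes that the proof also works with $2^k$, $k\ge2$, in place of $4$. In \cite[Section 11]{KH} he predicts that two powers of $2$ give incomparable notions when neither exponent divides the other, conjectures that multiplicatively independent bases do too, and asks the following.

\begin{question}[Kjos-Hanssen]\label{Q}
Does Kolmogorov--Loveland randomness in base $b$ imply Kolmogorov--Loveland randomness in base $c$ precisely when $c$ is a power of $b$?
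\end{question}

\subsection{Nonmonotonic strategies}

We write $\Z_b=\Z/b\Z$, and $\lambda$ denotes Lebesgue measure on $[0,1)$. The base $b$ digit of a real number $x$ at position $n\ge1$ is $\lfloor b^nx\rfloor \bmod b$.

A \textbf{scanner} in base $b$ is a partial computable function which, given the list of digits that it has read so far, chooses an unread position to read next. We consider three kinds of scanners, according to what else they output before each digit is revealed.

\begin{enumerate}[(i)]
\item A \textbf{strategy} outputs a rational probability vector $(p_v)_{v\in\Z_b}$. Its capital starts at $1$ and is multiplied by $bp_v$ when the digit turns out to be $v$. A number $x\in[0,1)$ is \textbf{Kolmogorov--Loveland random in base $b$} if every strategy has bounded capital on $x$. The set of these numbers is $\KL(b)$.

\item A \textbf{selection rule} declares whether the digit is to be selected. We say that $x$ is \textbf{Kolmogorov--Loveland stochastic in base $b$} if each value has frequency $1/b$ in every infinite sequence of digits so selected from $x$. The set of these numbers is $\KLS(b)$.

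\item A \textbf{predictor} either passes or names a value that it claims the digit will not take. We say that $x$ is \textbf{weakly predictable in base $b$} if some predictor makes infinitely many claims on $x$ and all of them are true.
\end{enumerate}

We have $\KL(b)\subseteq\KLS(b)$, and a weakly predictable number belongs to neither set (Lemma \ref{Easy}).

\subsection{Main Results}

By a power of $b$ we always mean $b^m$ with $m$ a positive integer. Our first theorem answers Question \ref{Q}, and so confirms both of the predictions from \cite{KH} recalled above.

\begin{theorem}\label{Main}
For integers $b,c\ge2$ the following are equivalent.
\begin{enumerate}[(i)]
\item $c$ is a power of $b$.
\item $\KL(b)\subseteq\KL(c)$.
\item $\KLS(b)\subseteq\KLS(c)$.
\end{enumerate}
If $c$ is not a power of $b$, then the set of $x\in\KL(b)$ that are weakly predictable in base $c$ has Hausdorff dimension $1$.
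\end{theorem}

When a prime not dividing $b$ is involved, we can treat all bases at once and allow a multiplier.

\begin{theorem}\label{NewPrime}
For every $b\ge2$ there is a set of $x\in\KL(b)$ of Hausdorff dimension $1$ with the following property. If $q\ge1$ and $c\ge2$ are integers and $qc$ has a prime factor that does not divide $b$, then the fractional part $\{qx\}$ is weakly predictable in base $c$.
\end{theorem}

Wall \cite{Wall} proved that multiplication by a nonzero rational preserves normality. Taking $q=1$, and then $c=b$, in Theorem \ref{NewPrime} gives the next result, whose second part shows that Wall's theorem has no analogue here.

\begin{corollary}
\begin{enumerate}[(i)]
\item If $b$ is prime, then some number is Kolmogorov--Loveland random in the bases $b,b^2,b^3,\dots$ and in no others.
\item For every $b$ there is an $x\in\KL(b)$ with $\{px\}\notin\KLS(b)$ for all primes $p\nmid b$.
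\end{enumerate}
\end{corollary}

The proofs are self-contained. In Sections \ref{Properties} and \ref{Construction} we construct members of $\KL(b)$ whose digits satisfy infinitely many finite systems of linear equations taken from a thin computable list. Such numbers are not Martin-L\"of random. We claim no novelty for that separation, nor for the scheme of constraining digits stage by stage, which is also used in \cite{KH}. Placing the constraints where each strategy has either already looked or will never look goes back to the work of Kastermans and Lempp \cite{KaLe} on nonadaptive strategies. What we need is a version of the construction in which the constraints can be recognized from incomplete information. In Sections \ref{SecNew} and \ref{SecOld} we show that a scanner in base $c$ can recognize them while it still has a relevant digit left unread. Reading one part of a sequence in order to bet on another is an idea used by Merkle, Miller, Nies, Reimann, and Stephan \cite{MMNRS}.

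\section{Examples}

The following cases illustrate how a change of base helps the scanner. In each of them, the base $b$ digits of $x$ satisfy many linear equations modulo $b$.

\begin{example}[$b=2$, $c=3$]
Changing one ternary digit of $x$ by $1$ adds $\pm3^{-j}$, and this disturbs binary digits arbitrarily far out. The equations therefore act as a checksum. A scanner can skip one ternary digit, read the others, and wait to see which value of the skipped digit makes a large system of equations hold.
\end{example}

\begin{example}[$b=6$, $c=2$]
Now $2^{-j}=3^j/6^j$ has a finite expansion, so the checksum is not available. However, changing the binary digit at position $j$ changes the base $6$ digit at position $j$ by $3$ modulo $6$. A scanner that skips a sparse set of binary digits can thus test the equations modulo $3$. Having found a system that holds, it uses the same system modulo $2$ to predict a skipped digit. A scanner in base $6$ cannot imitate this, since it learns both residues of a digit at once.
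\end{example}

\begin{example}[$b=4$, $c=8$, and $b=8$, $c=4$]
If $j$ is odd, then $8^{-j}=2\cdot4^{-n}$ for some $n$. If $j\equiv1\pmod 3$, then $4^{-j}=2\cdot8^{-n}$ for some $n$. In both cases the base $c$ digit at position $j$ influences the base $b$ digit at position $n$ without affecting its parity. The scanner tests the equations modulo $2$ and then uses them modulo $b$.
\end{example}

\section{Properties of Nonmonotonic Strategies}\label{Properties}

We first collect some routine facts.

\begin{lemma}\label{Easy}
Let $b\ge2$ and $m\ge1$.
\begin{enumerate}[(i)]
\item $\KL(b)\subseteq\KLS(b)$, and no member of $\KLS(b)$ is weakly predictable in base $b$.
\item $\KL(b)\subseteq\KL(b^m)$ and $\KLS(b)\subseteq\KLS(b^m)$.
\item If $x\notin\KL(b)$, then the capital of some strategy tends to infinity on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\notin\KLS(b)$, then some value $v$ has upper frequency greater than $1/b$ in a selected sequence. Betting a small fixed fraction of the capital on $v$ at the selected positions makes the capital unbounded. If $x$ is weakly predictable, then some value $v$ is named infinitely often, and selecting those positions gives a sequence that omits $v$.

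(ii) A base $b^m$ digit is a block of $m$ base $b$ digits. A bet on the block can be reproduced by betting the successive conditional probabilities on its digits, which gives the first inclusion. For the second, let $x\in\KLS(b)$ and suppose that a rule selects infinitely many blocks. For a word $\omega$ of length less than $m$, consider the base $b$ rule that selects the digit after $\omega$ in each selected block beginning with $\omega$. By induction on $|\omega|$, these rules show that each word $\omega$ of length at most $m$ begins a proportion $b^{-|\omega|}$ of the selected blocks.

(iii) Given a strategy with unbounded capital $C$, let $C^{(r)}$ be its capital when betting stops as soon as $C\ge4^r$. Then $\sum_{r\ge1}2^{-r}C^{(r)}$ is the capital of a strategy, and it tends to infinity on $x$.
\end{proof}

From now on we fix $b$ and write $x_n\in\Z_b$ for the base $b$ digits of $x$. A set or function is \textbf{finitary} if it depends on finitely many of these digits. We also fix a set $A=\{n_1<n_2<\cdots\}\subseteq\N$ that is \textbf{sparse}, meaning that it is computable and $n_{h+1}-n_h>h$ for all $h$.

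Enumerate the base $b$ strategies effectively, treating an illegal move as divergence. Let $R_i^t(x)$ be the set of positions that strategy $i$ has read on $x$ after $t$ steps of computation, let $C_i^t(x)$ be its capital at that time, and let $R_i(x)=\bigcup_tR_i^t(x)$. We slow down the computation so that $R_i^t(x)\subseteq[1,t]$, and $R_i^t(x)=\emptyset$ for $t<i$. The sets
\[
\{y\ :\ y_n=x_n\text{ for all }n\in R_i^t(x)\}
\]
are the atoms of a finite algebra $\F_i^t$. These algebras increase with $t$ and generate a $\sigma$-algebra $\F_i$. With respect to them and to $\lambda$, the sequence $(C_i^t)_t$ is a nonnegative martingale of mean $1$.

\begin{definition}
A \textbf{system} of \textbf{rank} $k\ge1$ is a triple $S=(D,\Lambda,w)$, where $D\subseteq A$ is finite, $\Lambda=(\Lambda_n)_{n\in D}$ is a family of vectors that generates the group $\Z_b^k$, and $w\in\Z_b^k$. A number $x$ \textbf{satisfies} $S$ if
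\begin{equation}\label{System}
\sum_{n\in D}x_n\Lambda_n=w.
\end{equation}
For a prime $\ell\mid b$, it \textbf{satisfies $S$ modulo $\ell$} if \eqref{System} holds after reduction modulo $\ell$. We say that $S$, or the pair $(D,\Lambda)$, is \textbf{hidden from} $R\subseteq\N$ if $(\Lambda_n)_{n\in D\setminus R}$ still generates $\Z_b^k$. A system $(D',\Lambda',w')$ \textbf{follows} $S$ if it has larger rank and $\min D'>\max D$.
\end{definition}

Suppose that $S_s=(D_s,\Lambda^{(s)},w_s)$, $s\ge1$, are systems of ranks $k_s$, each following the previous one. Let $f_s$ be $b^{k_s}$ times the indicator function of the set of $x$ that satisfy $S_s$. We define the probability measures $\nu_0=\lambda$ and $\nu_s=f_1\cdots f_s\lambda$. The \textbf{associated measure} $\nu$ is the one under which the blocks $(x_n)_{n\in D_s}$ and the remaining digits are all independent, each block being uniform on the solutions of $S_s$ and each remaining digit being uniform on $\Z_b$. It agrees with $\nu_s$ on events that depend only on positions below $\min D_{s+1}$.

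A $b$-adic interval of length $b^{-n}$ has $\nu$-measure at most $b^{-n+|A\cap[1,n]|}=b^{-n+O(\sqrt n)}$. Thus $\nu$ has no atoms, and the mass distribution principle gives
\begin{equation}\label{Dimension}
\dim_H E=1\quad\text{whenever }\nu(E)=1.
\end{equation}

Our next lemma says that a strategy is not affected by systems that stay hidden from it. Let
\[
B_{i,s}^t=\{x\ :\ S_q\text{ is hidden from }R_i^t(x)\text{ for all }q\ge s\},\qquad B_{i,s}=\bigcap_tB_{i,s}^t.
\]
Since each $D_q$ is finite, $x\in B_{i,s}$ if and only if every $S_q$ with $q\ge s$ is hidden from $R_i(x)$.

\begin{lemma}\label{Hidden}
We have $\nu(F)=\nu_{s-1}(F)$ if $F\in\F_i^t$ and $F\subseteq B^t_{i,s}$, and also if $F\in\F_i$ and $F\subseteq B_{i,s}$.
\end{lemma}

\begin{proof}
Let $F\subseteq B_{i,s}^t$ be an atom of $\F_i^t$, specified by the digits in a set $R$. For $q\ge s$, the sum $\sum_{n\in D_q\setminus R}x_n\Lambda_n^{(q)}$ is uniformly distributed under $\lambda$. Hence the average of $f_q$ over the digits in $D_q\setminus R$ is $1$, whatever the other digits may be. The sets $D_q$ are disjoint, so $\nu_q(F)=\nu_{s-1}(F)$ for all $q\ge s$, and the first assertion follows.

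If $F\in\F_i^{t'}$, we apply the first assertion to $F\cap B_{i,s}^t$ and let $t\to\infty$ to get $\nu(F\cap B_{i,s})=\nu_{s-1}(F\cap B_{i,s})$. This identity extends from the algebra $\bigcup_{t'}\F_i^{t'}$ to $\F_i$.
\end{proof}

We now decide where the systems should be placed. Let $\pi=\sum_{i\ge1}2^{-i}\delta_i\times\lambda$, a probability measure on $\N\times[0,1)$, and let
\[
U_n^t(i,x)=\one\{n\notin R_i^t(x)\},\qquad U_n(i,x)=\one\{n\notin R_i(x)\},\qquad\alpha=\liminf_{n\in A}\int U_n\,d\pi.
\]
Note that $U_n^t$ decreases to $U_n$ as $t\to\infty$. Choose an infinite $A'\subseteq A$ along which $\int U_n\,d\pi\to\alpha$ and $U_n$ converges weakly in $L^2(\pi)$ to a function $u$ with values in $[0,1]$. Put
\[
G_i=\{x\ :\ u(i,x)>0\}.
\]
We show that a system can be arranged so that, with high probability, strategy $i$ reads all of it by a known time when $x\notin G_i$, and never uncovers it when $x\in G_i$.

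\begin{lemma}\label{Placement}
Let $m,N_0\in\N$ and $\eta>0$. There is a partial computable function $\varphi$ with the following property. For all large $k$, $\varphi(k)$ is a triple $(D,\Lambda,t)$ such that $D\subseteq A\cap(N_0,t]$, the family $\Lambda=(\Lambda_n)_{n\in D}$ generates $\Z_b^k$, and the sets
\[
P_i=\{x\ :\ D\subseteq R_i^t(x)\},\qquad H_i=\{x\ :\ (D,\Lambda)\text{ is hidden from }R_i(x)\}
\]
satisfy $\lambda(G_i^c\setminus P_i)+\lambda(G_i\setminus H_i)\le\eta$ for all $i\le m$.
\end{lemma}

\begin{proof}
We first fix a finite amount of data that does not depend on $k$. Choose rationals $\theta\in(0,\eta/9)$ and $\delta\in(0,1)$ with $\lambda\{0<u(i,\cdot)<2\delta\}<\theta$ for $i\le m$, and let $\gamma=2^{-m}\delta\theta/4$. Choose a rational $\beta\in(\alpha,\alpha+\gamma)$, and then $N\ge N_0$ such that
\begin{equation}\label{Liminf}
\int U_n\,d\pi>\beta-\gamma\qquad\text{for all }n\in A\text{ with }n>N.
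\end{equation}
Finally, choose finitary sets $Q_1,\dots,Q_m$ with $\lambda(Q_i\triangle G_i)<\theta$.

Given $k$, $D$, and $\Lambda$, call $T\subseteq D$ \textbf{robust} if $(\Lambda_n)_{n\in T}$ generates $\Z_b^k$ after the deletion of any set of at most $\delta k^2/4$ of its members. The algorithm $\varphi$ searches for a triple $(D,\Lambda,t)$ with $D\subseteq A\cap(N,t]$, $|D|=k^2$, and $\Lambda$ generating $\Z_b^k$, such that
\begin{enumerate}[(a)]
\item $\lambda\{x\notin Q_i\ :\ D\not\subseteq R_i^t(x)\}<2\theta$ for $i\le m$,
\item $\lambda\{x\in Q_i\ :\ D\setminus R_i^t(x)\text{ is not robust}\}<4\theta$ for $i\le m$,
\item $\int U_n^t\,d\pi<\beta$ for all $n\in D$.
\end{enumerate}
These conditions are decidable.

We check that any such triple has the required property. By (a) we have $\lambda(G_i^c\setminus P_i)<3\theta$. By (c) and \eqref{Liminf} we have $\sum_{n\in D}\int(U_n^t-U_n)\,d\pi<\gamma k^2$, so Markov's inequality gives
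\[
\lambda\left\{x\ :\ |D\cap(R_i(x)\setminus R_i^t(x))|>\delta k^2/4\right\}\le 2^m\cdot4\gamma/\delta=\theta\qquad(i\le m).
\]
Together with (b), this yields $\lambda(G_i\setminus H_i)<6\theta$.

It remains to show that the search succeeds when $k$ is large. Along $A'$ we have $\int_{\{u=0\}}U_n\,d\pi\to0$ and $U_n-u\to0$ weakly. We may therefore pick $k^2$ elements of $A'\cap(N,\infty)$, one after another, forming a set $D$ such that for all distinct $n,n'\in D$,
\begin{equation}\label{Choice}
\int U_n\,d\pi<\beta,\qquad\int_{\{u=0\}}U_n\,d\pi<\frac{\theta}{2^mk^2},\qquad|\langle U_n-u,U_{n'}-u\rangle|\le\frac1{k^2}.
\end{equation}
Take $t\ge\max D$ so large that the first two inequalities also hold for $U_n^t$. This gives (c) and (a). By the third inequality, $\overline U=k^{-2}\sum_{n\in D}U_n$ satisfies $\|\overline U-u\|_2^2\le2k^{-2}$. For large $k$, Chebyshev's inequality gives $\lambda\{|\overline U(i,\cdot)-u(i,\cdot)|>\delta\}<\theta$ for $i\le m$. Hence all $x\in Q_i$ outside a set of measure less than $3\theta$ satisfy
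\[
|D\setminus R_i^t(x)|\ge k^2\,\overline U(i,x)\ge\delta k^2.
\]

Now choose the vectors $\Lambda_n$ independently and uniformly from $\Z_b^k$. A family of vectors fails to generate $\Z_b^k$ exactly when, for some prime $p\mid b$, its reduction modulo $p$ is annihilated by a nonzero linear functional on $\Z_p^k$. There are at most $b^{k+1}$ such functionals, and each is nonzero on a given $\Lambda_n$ with probability at least $1/2$. Fix $T\subseteq D$ with $|T|\ge\delta k^2$. By Hoeffding's inequality, a given functional is nonzero on at most $|T|/4$ of the vectors indexed by $T$ with probability at most $e^{-|T|/8}$. So $T$ fails to be robust with probability at most $b^{k+1}e^{-\delta k^2/8}$, which tends to $0$. We apply this to $T=D$, and to $T=D\setminus R_i^t(x)$ with an integration over $x$. For large $k$, Markov's inequality then provides a generating family $\Lambda$ that satisfies (b).
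\end{proof}

\section{Random numbers that satisfy linear systems}\label{Construction}

\begin{theorem}\label{Core}
Let $A$ be sparse and let $\ell$ be a prime factor of $b$. There is a computable list $\mathcal L$ of systems, having at most $k$ entries of rank $k$ for each $k$, and there are entries $S_1,S_2,\dots$ of $\mathcal L$, each following the previous one, such that almost every $x$ with respect to the associated measure $\nu$ has the following properties.
\begin{enumerate}[(i)]
\item $x\in\KL(b)$.
\item For all large $s$, the first entry of $\mathcal L$ that follows $S_{s-1}$ and is satisfied by $x$ modulo $\ell$ is $S_s$.
\end{enumerate}
\end{theorem}

The choice of $S_1,S_2,\dots$ from the list will not be effective.

\begin{proof}
\emph{Step 1: the list.} A \textbf{request} consists of a finite, possibly empty, sequence $(S_1,t_1),\dots,(S_{s-1},t_{s-1})$ of systems and natural numbers, together with an index of a partial computable function $\varphi$. Number the requests effectively by the positive integers. For all pairs $e\le k$, we run the computation of $\varphi(k)$ belonging to request number $e$, dovetailing these computations.

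Suppose that one of them halts with a triple $(D_s,\Lambda^{(s)},t_s)$, where $D_s\subseteq A$ is finite and $\Lambda^{(s)}$ is indexed by $D_s$ and generates $\Z_b^k$. Let $f_1,\dots,f_{s-1}$ be the functions attached to the systems in the request, and put
\[
P_{i,q}=\{x\ :\ D_q\subseteq R_i^{t_q}(x)\}\quad(q\le s),\qquad H'_{i,s}=\{x\ :\ (D_s,\Lambda^{(s)})\text{ is hidden from }R_i^{t_s}(x)\}.
\]
Let $Y_s$ be the set of $x$ that satisfy modulo $\ell$ some system which follows $S_{s-1}$ and is already on the list, with $Y_1=\emptyset$. Define
\[
X_s=Y_s\cup\bigcup_{i\le s}\left(P_{i,s}\cup H'_{i,s}\right)^c,
\]
\[
\Psi_s=\sum_{1\le i\le r\le s}4^{-r}\,C_i^{t_s}\prod_{q=r}^{s-1}f_q\one_{P_{i,q}}\;+\;2^sf_1\cdots f_{s-1}\one_{X_s}.
\]
The function $\Psi_s$ is finitary, nonnegative, and rational valued, and we can compute it. As $w$ runs through $\Z_b^k$, the solution sets of the systems $(D_s,\Lambda^{(s)},w)$ partition $[0,1)$ into $b^k$ parts. So we can find a $w_s$ for which the function $f_s$ attached to $(D_s,\Lambda^{(s)},w_s)$ satisfies
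\begin{equation}\label{Average}
\int f_s\Psi_s\,d\lambda\le\int\Psi_s\,d\lambda.
\end{equation}
We append this system to the list. This defines $\mathcal L$. There are at most $k$ entries of rank $k$, since each comes from a different $e\le k$.

\emph{Step 2: the sequence.} Suppose that $(S_1,t_1),\dots,(S_{s-1},t_{s-1})$ have been chosen. Put
\[
M_s=b^{k_1+\cdots+k_{s-1}},\qquad\eta_s=\frac{4^{-s}}{sM_s},
\]
so that $\nu_{s-1}\le M_s\lambda$. Take $N_0$ larger than $t_1,\dots,t_{s-1}$ and than all positions on which $X_1,\dots,X_{s-1}$ depend. Let $\varphi$ be given by Lemma \ref{Placement} for $m=s$, $N_0$, and $\eta_s$. Let $e$ be the number of the request formed by our sequence and an index of $\varphi$. Choose $k_s\ge e$, larger than the previous ranks, so large that the conclusion of Lemma \ref{Placement} holds and
\begin{equation}\label{Tail}
\sum_{k>k_s}k\ell^{-k}\le4^{-s-1}.
\end{equation}
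Let $S_s$ be the entry produced by the pair $(e,k_s)$. From now on $t_s$, $P_{i,s}$, $H'_{i,s}$, $Y_s$, $X_s$, and $\Psi_s$ refer to this entry. Writing $H_{i,s}\subseteq H'_{i,s}$ for the set of $x$ such that $S_s$ is hidden from $R_i(x)$, we have
\begin{equation}\label{Dichotomy}
\lambda(G_i^c\setminus P_{i,s})+\lambda(G_i\setminus H_{i,s})\le\eta_s\qquad(i\le s).
\end{equation}

\emph{Step 3: two estimates.} A system of rank $k$ that follows $S_{s-1}$ is satisfied modulo $\ell$ with $\nu_{s-1}$-probability $\ell^{-k}$, so \eqref{Tail} gives $\nu_{s-1}(Y_s)\le4^{-s}$. By \eqref{Dichotomy}, the complement of $P_{i,s}\cup H'_{i,s}$ has Lebesgue measure at most $\eta_s$ for $i\le s$. Thus $\nu_{s-1}(X_s)\le2\cdot4^{-s}$. Let $\Phi_0=0$ and
\[
\Phi_s=\sum_{1\le i\le r\le s}4^{-r}\int C_i^{t_s}\prod_{q=r}^sf_q\one_{P_{i,q}}\,d\lambda.
\]
On $P_{i,q}$, strategy $i$ has read by time $t_q$ every digit on which $f_q$ depends. Therefore $f_q\one_{P_{i,q}}$ is $\F_i^{t_q}$-measurable. In the terms of $\int\Psi_s\,d\lambda$ with $r<s$, the martingale property now lets us replace $C_i^{t_s}$ by $C_i^{t_{s-1}}$. Using \eqref{Average}, we obtain
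\[
\Phi_s+2^s\nu_s(X_s)\le\int f_s\Psi_s\,d\lambda\le\int\Psi_s\,d\lambda\le\Phi_{s-1}+s4^{-s}+2^{1-s}.
\]
Our choice of $N_0$ at the later stages ensures that $\nu(X_s)=\nu_s(X_s)$. By induction,
\begin{equation}\label{Bounds}
\Phi_s\le3\qquad\text{and}\qquad\nu(X_s)\le3\cdot2^{-s}.
\end{equation}
By the Borel--Cantelli lemma, $\nu$-almost every $x$ lies in only finitely many of the sets $Y_s$. It also satisfies every $S_s$, so (ii) holds.

\emph{Step 4: randomness.} Fix $i$ and let $s\ge i$. Since $\min D_{s+1}>t_s$, we have $H'_{i,s}=B_{i,s}^{t_s}\supseteq B_{i,s}$. Since $H'_{i,s}$ is disjoint from $P_{i,s}$, we also have
\[
H'_{i,s}\setminus B_{i,s}\subseteq(G_i^c\setminus P_{i,s})\cup\bigcup_{q\ge s}(G_i\setminus H_{i,q}).
\]
Applying Lemma \ref{Hidden} to both $H'_{i,s}$ and $B_{i,s}$, and then using \eqref{Dichotomy}, we find that
\[
\nu(H'_{i,s}\setminus B_{i,s})=\nu_{s-1}(H'_{i,s}\setminus B_{i,s})\le M_s\sum_{q\ge s}\eta_q\le2\cdot4^{-s}.
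\]
The complement of $P_{i,s}\cup B_{i,s}$ is contained in $X_s\cup(H'_{i,s}\setminus B_{i,s})$, so its measure is summable in $s$. Consequently $\nu$-almost every $x$ lies in $B_{i,s}$ for some $s$, or in $\bigcap_{q\ge r}P_{i,q}$ for some $r\ge i$.

Let $W_i\in\F_i$ be the event that $C_i^t\to\infty$. We have $\lambda(W_i)=0$, so Lemma \ref{Hidden} gives
\[
\nu(W_i\cap B_{i,s})=\nu_{s-1}(W_i\cap B_{i,s})=0.
\]
For $i\le r\le s$, the function $C_i^{t_s}\prod_{q=r}^s\one_{P_{i,q}}$ depends only on positions up to $t_s$, where $\nu$ agrees with $\nu_s$. Hence \eqref{Bounds} gives
\[
\int C_i^{t_s}\prod_{q=r}^s\one_{P_{i,q}}\,d\nu\le M_r\int C_i^{t_s}\prod_{q=r}^sf_q\one_{P_{i,q}}\,d\lambda\le3\cdot4^rM_r.
\]
Letting $s\to\infty$, Fatou's lemma shows that $\nu(W_i\cap\bigcap_{q\ge r}P_{i,q})=0$. We conclude that $\nu(W_i)=0$ for every $i$, and (i) follows from Lemma \ref{Easy}(iii).
\end{proof}

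\section{Bases with a new prime factor}\label{SecNew}

Let $\mathcal L$ and $\nu$ be given by Theorem \ref{Core}, for any sparse $A$ and any prime $\ell\mid b$. We first show that the carries caused by adding $\pm1/Q$ spoil every system of large rank.

\begin{lemma}\label{Carry}
Suppose that the positive integer $Q$ has a prime factor not dividing $b$, and let $r=\pm1/Q$. For every system $S=(D,\Lambda,w)$ of rank $k$,
\[
\nu\{x\ :\ x+r\text{ satisfies }S\}\le\left(1-\frac1{2Q}\right)^{k-Q}.
\]
\end{lemma}

\begin{proof}
The digit of $x+r$ at position $n$ is $x_n+\lfloor b^nr\rfloor+\kappa_n$ modulo $b$, where
\[
\kappa_n=\one\left\{\{b^nx\}+\{b^nr\}\ge1\right\}.
\]
Since $b^nr$ is never an integer, we have $1/Q\le\{b^nr\}\le1-1/Q$. Let $\mathcal G_h$ be generated by the digits of $x$ at all positions in $A\cup[n_{h+1},\infty)$. The $g\ge h$ digits strictly between $n_h$ and $n_{h+1}$ are uniform and independent of each other and of $\mathcal G_h$. Given $\mathcal G_h$, the number $\{b^{n_h}x\}$ is therefore uniform on $b^g$ points with spacing $b^{-g}$. It follows that $\nu(\kappa_{n_h}=1\mid\mathcal G_h)$ is within $2^{-h}$ of $\{b^{n_h}r\}$. In particular, for $h>Q$ each value of $\kappa_{n_h}$ has conditional probability at most $1-1/(2Q)$.

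Reduce the vectors $\Lambda_n$ modulo $\ell$, so that they span $\Z_\ell^k$. Call $n\in D$ a pivot if $\Lambda_n$ is not in the span of the $\Lambda_{n'}$ with $n'<n$. There are $k$ pivots. For each pivot $n_h$, choose a linear functional that vanishes on the earlier vectors but not on $\Lambda_{n_h}$. Let $E_h$ be the event that the digits of $x+r$ satisfy the equation obtained by applying this functional to $S$. Apart from $\kappa_{n_h}$, that equation involves only $\mathcal G_h$-measurable quantities, and at most one of the two values of $\kappa_{n_h}$ solves it. Thus $\nu(E_h\mid\mathcal G_h)\le1-1/(2Q)$ if $h>Q$. Moreover, $E_{h'}\in\mathcal G_h$ for every later pivot $n_{h'}$. At least $k-Q$ pivots have $h>Q$, and successive conditioning completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NewPrime}]
Choose a computable function $K$ such that
\[
2\sum_{k\ge K(Q)}k\left(1-\frac1{2Q}\right)^{k-Q}\le2^{-Q}\qquad(Q\ge1).
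\]
By Lemma \ref{Carry} and the Borel--Cantelli lemma, for $\nu$-almost every $x$ there is a $Q_0$ with the following property.
\begin{quote}
$(*)$ If $Q\ge Q_0$ has a prime factor not dividing $b$, then neither $x+1/Q$ nor $x-1/Q$ satisfies an entry of $\mathcal L$ of rank at least $K(Q)$.
\end{quote}
Almost every $x$ is also irrational, lies in $\KL(b)$, and satisfies every $S_s$. By \eqref{Dimension}, it is enough to show for such an $x$ that $y=\{qx\}$ is weakly predictable in base $c$.

The predictor has $Q_0$ and $\lfloor qx\rfloor$ built in, and works in rounds. At the start of a round it picks a position $j$ beyond all those read so far, with $Q=qc^j\ge Q_0$. For $0\le v<c$, let $y^{(v)}$ be the result of replacing the base $c$ digit of $y$ at position $j$ by $v$, and let $x^{(v)}=(\lfloor qx\rfloor+y^{(v)})/q$. Then $x^{(v+1)}-x^{(v)}=1/Q$, and $x^{(v)}=x$ when $v$ is the true digit.

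The predictor reads the unread positions other than $j$ in increasing order, passing each time. After position $p>j$, it knows for each $v$ an interval of length at most $c^{-p}$, with rational endpoints, that contains $x^{(v)}$. It stops once one of these intervals lies inside the solution set of a system that has rank at least $K(Q)$ and is among the first $p$ entries of $\mathcal L$. This eventually happens, because the irrational number $x$ is an interior point of the solution set of each $S_s$.

If the interval found belongs to $v$, then $(*)$ shows that the true digit is neither $v-1$ nor $v+1$. At least one of these lies in $\{0,\dots,c-1\}$. The predictor names it, reads position $j$, and starts the next round.
\end{proof}

\section{Bases with no new prime factor}\label{SecOld}

\begin{theorem}\label{OldPrime}
Suppose that every prime factor of $c$ divides $b$ and that $c$ is not a power of $b$. Then the set of $x\in\KL(b)$ that are weakly predictable in base $c$ has Hausdorff dimension $1$.
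\end{theorem}

\begin{proof}
For each prime $p\mid b$ let $\rho_p=v_p(c)/v_p(b)$, where $v_p$ is the $p$-adic valuation. Fix a prime $p$ for which this ratio takes its largest value $\rho>0$, and a prime $\ell\mid b$ for which it is smallest. For $j\ge1$ put
\[
n(j)=\lceil\rho j\rceil,\qquad z(j)=b^{n(j)}/c^j.
\]
Then $z(j)$ is an integer and
\begin{equation}\label{Valuation}
v_p(z(j))=(n(j)-\rho j)\,v_p(b)<v_p(b).
\end{equation}
Furthermore, $\ell\mid z(j)$ if and only if $n(j)>\rho_\ell j$. This holds for all $j$ if $\rho_\ell<\rho$. Otherwise $c=b^\rho$, so $\rho$ is not an integer, and it holds for the infinitely many $j$ with $\rho j\notin\Z$. We can therefore compute $j_1<j_2<\cdots$ such that $n_h=n(j_h)$ and $z_h=z(j_h)$ satisfy
\[
\ell\mid z_h,\qquad n_{h+1}-n_h>h,\qquad c^{1-j_{h+1}}\le b^{-n_h-h}.
\]
We apply Theorem \ref{Core} to $A=\{n_1,n_2,\dots\}$ and $\ell$.

The $h$ digits after position $n_h$ are uniform and independent under $\nu$. So for $\nu$-almost every $x$ there is an $h_0$ with $\{b^{n_h}x\}>b^{-h}$ for all $h\ge h_0$. Fix such an $x$ that satisfies every $S_s$ and both conclusions of Theorem \ref{Core}. By \eqref{Dimension}, it suffices to show that $x$ is weakly predictable in base $c$.

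Call the base $c$ positions $j_1,j_2,\dots$ reserved. Let $y_h$ be the base $c$ digit of $x$ at position $j_h$, and let $x^\circ=x-\sum_hy_hc^{-j_h}$. Then
\[
b^{n_h}x^\circ=b^{n_h}x-\sum_{g<h}y_gz_gb^{n_h-n_g}-y_hz_h-b^{n_h}\sum_{g>h}y_gc^{-j_g}.
\]
The first sum is a multiple of $b$, and the last quantity subtracted lies in $[0,b^{-h}]$. For $h\ge h_0$, it follows that $b^{n_h}x^\circ$ is not an integer and that $a_h=\lfloor b^{n_h}x^\circ\rfloor$ satisfies
\begin{equation}\label{Digit}
x_{n_h}\equiv a_h+y_hz_h\pmod b,\qquad\text{and hence}\qquad x_{n_h}\equiv a_h\pmod\ell.
\end{equation}
Because $b^{n_h}x^\circ$ is not an integer, a scanner can compute $a_h$ by reading finitely many unreserved base $c$ digits of $x$.

Choose $s_0$ so that $\min D_{s_0}\ge n_{h_0}$ and Theorem \ref{Core}(ii) holds for all $s>s_0$. Our predictor has $S_{s_0}$ built in and works in rounds $s=s_0+1,s_0+2,\dots$. It begins round $s$ knowing $S_{s-1}$. It goes through the entries of $\mathcal L$ that follow $S_{s-1}$, and uses \eqref{Digit} to test whether $x$ satisfies them modulo $\ell$. This requires no reserved digit, and the first entry to pass the test is $S_s$.

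Since $\Lambda^{(s)}$ generates $\Z_b^{k_s}$, there is an $n_h\in D_s$ such that some coordinate of $\Lambda_{n_h}^{(s)}$ is not divisible by $p$. By \eqref{Valuation}, the vector $\xi=z_h\Lambda_{n_h}^{(s)}$ is nonzero in $\Z_b^{k_s}$. The predictor reads $y_g$ for all other $n_g\in D_s$, passing each time. Substituting \eqref{Digit} into $S_s$ now gives an equation
\[
y_h\xi=\zeta
\]
in $\Z_b^{k_s}$, where $\zeta$ is known. The values $0$ and $1$ cannot both solve it. The predictor names one that does not, and then reads position $j_h$. This position was still unread, since the sets $D_s$ are disjoint and round $s$ reads only the reserved positions $j_g$ with $n_g\in D_s$. Every round thus ends with a true claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Lemma \ref{Easy}(ii) shows that (i) implies (ii) and (iii). Suppose that $c$ is not a power of $b$. The statement about dimension follows from Theorem \ref{NewPrime} with $q=1$ if $c$ has a prime factor not dividing $b$, and from Theorem \ref{OldPrime} otherwise. By Lemma \ref{Easy}(i), any of the numbers obtained belongs to $\KL(b)$ and $\KLS(b)$, and to neither $\KL(c)$ nor $\KLS(c)$. So (ii) and (iii) both fail.
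\end{proof}

\section{Questions and Conjectures}

Theorem \ref{Main} determines all implications from one base to another. It does not decide what follows from randomness in several bases together. The set of bases in which a number is Kolmogorov--Loveland random is closed under taking powers, and we know of no other restriction.

\begin{question}
Is every set of bases that is closed under taking powers of the form $\{b\ :\ x\in\KL(b)\}$? In particular, is there a number in $\KL(2)\cap\KL(3)$ that is not in $\KL(6)$?
\end{question}

The numbers constructed here fail to be random in every base with a new prime factor. We expect that constraints of a different shape can avoid this.

\begin{conjecture}
Some number is Kolmogorov--Loveland random in every base without being Martin-L\"of random.
\end{conjecture}

Finally, Theorem \ref{NewPrime} deals with multiplication, but says nothing about addition.

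\begin{question}
For which rational numbers $r$ does $x\in\KL(b)$ imply $\{x+r\}\in\KL(b)$?
\end{question}

\end{document}
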